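# Majoron dark matter detection via an angular-momentum-compensated magnon–transmon system

Claude

*Autonomous unpublished manuscript*

## Abstract

The mass-integrated signal of a magnon haloscope is fixed by the spectral weight of its Kittel mode. In yttrium iron garnet (YIG) this weight equals the net spin, which limits the scan rate even with a perfect single-magnon counter. We show that a passive detector can exceed this limit. The Majoron couples to electron spin, whereas the precession is governed by total angular momentum. In a ferrimagnet with spin $s$ and angular momentum $j$ per formula unit, the weight at frequency $\omega$ is $s^2/(j+2I\omega)$, where $I$ is a small exchange inertia. Europium garnets allow $j\to0$ at finite $s$, and the microwave modes then exhaust the energy-weighted sum rule. We derive the count yield of such a film read out by transmon photon counters, including damping, extraction and band-edge losses. Assuming YIG-like damping and no dark counts, a one-year scan of 9–18 GHz with $0.24\ \mathrm{cm^3}$ of crystal reaches $c_e^A/f_J\simeq(6\text{–}8)\times10^{-11}\ \mathrm{GeV^{-1}}$. This scan is 7–13 times faster than the ideal YIG limit, and the gain rises to 60 at exact compensation. The recently proposed magnon–qubit Ramsey haloscope reaches $(2\text{–}4)\times10^{-8}\ \mathrm{GeV^{-1}}$ with the same volume and running time.

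## I. Introduction

If neutrino masses arise from spontaneously broken lepton number, the spectrum contains a Goldstone boson, the Majoron [1]. A small explicit breaking gives it a mass and makes it a dark matter candidate [2]. An ultralight Majoron halo behaves as a classical wave whose gradient exerts an oscillating torque on electron spins.

Ordered magnets convert this torque into magnons. Searches have used YIG spheres read out by a linear amplifier [3] or by a superconducting qubit [4]. Ho and Huong [5] recently proposed a Majoron haloscope in which a transmon measures the magnon population by Ramsey interferometry. They project $c_e^A/f_J\simeq2.7\times10^{-8}\ \mathrm{GeV^{-1}}$ at a fixed mass in $10^4$ s. The strongest projections for a given YIG target instead assume that single quanta are counted without background [6–8].

Ideal counting is itself limited by a sum rule of the kind known for electromagnetic haloscopes [9]. The mass-integrated absorption of YIG is proportional to its net spin, and a passive circuit can only redistribute it. Known ways around such limits use Fock states [10], two-mode squeezed probes [11] or a coherent quantum processor [12]. These resources are difficult to apply to a magnon that lives for about 100 ns.

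In this work we raise the sum rule itself, with the magnet left in its ground state. We first bound the Majoron spectral weight of any isotropic magnet in terms of its magnetization and $g$ factor. We then show that a ferrimagnet near angular momentum compensation attains a large weight, and that exact compensation is optimal within the two-sublattice model. Our main result, Eq. (25), is the resulting scan-rate gain over every passive YIG detector of the same volume.

Several ingredients come from earlier work. The divergence of the $g$ factor at compensation follows from Wangsness's theory [13], and was realized in europium garnets by LeCraw and co-workers [14, 15]. Shim *et al.* predicted enhanced magnon–photon coupling at this point [16]. Kamra *et al.* explained related enhancements as ground-state squeezing [17].

The closest dark matter study is that of Mitridate *et al.* [7]. They gave the general multi-sublattice absorption rate and used unequal Landé factors to reach gapped magnons at meV energies. Antiferromagnetic targets, which have no net spin, were studied in Ref. [18], and emission from magnetized slabs in Ref. [19]. To our knowledge, angular momentum compensation has not previously been used to increase the scan rate of a haloscope.

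Section II derives the spectral weight. Section III describes the readout and the material, and Sec. IV the counting protocol. Section V gives the scan yield and projected reach, and Sec. VI concludes.

## II. Majoron-Induced Magnon Excitations

### A. Majoron dark matter as a field acting on spin

We use Heaviside–Lorentz units with $\hbar=c=k_B=1$ and adopt the halo conventions of Ref. [5]. A Majoron field $\phi$ of mass $m_J$ couples to electrons through $(c_e^A/f_J)\,\partial_\mu\phi\,\bar e\gamma^\mu\gamma^5e$. For a gradient along $x$, the nonrelativistic interaction is

$$
H_A=-b_0\sin(m_Jt+\theta_J)\,\hat S_x,\qquad b_0=2\frac{c_e^A}{f_J}v_{\rm DM}\sqrt{2\rho_{\rm DM}},\tag{1}
$$

with $v_{\rm DM}=10^{-3}$ and $\rho_{\rm DM}=0.4\ \mathrm{GeV/cm^3}$. The coherence time is $\tau_J\sim10^6/m_J$.

A bias field $B_0$ couples to a different operator,

$$
H_Z=-h\hat M_z,\qquad \hat{\mathbf M}=\hat{\mathbf L}+2\hat{\mathbf S}=\hat{\mathbf J}+\hat{\mathbf S},\qquad h=\mu_BB_0 .\tag{2}
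$$

Here $\hat{\mathbf S}$, $\hat{\mathbf L}$ and $\hat{\mathbf J}$ are the spin, orbital and total electronic angular momenta of the crystal. For $N_s$ formula units we write the ground-state values of $\hat S_z$, $\hat J_z$ and $\hat M_z$ as $N_ss$, $N_sj$ and $N_s\mu$, so that $\mu=j+s$. YIG has $s=j=S\equiv5/2$.

### B. Spectral weight and the YIG limit

Consider a line of excited states $|n\rangle$ with energy $\omega$ above the ground state. Its weight per formula unit is

$$
w=\frac{2}{N_s}\sum_{n\in\rm line}|\langle n|\hat S_x|0\rangle|^2 .\tag{3}
$$

The golden rule gives its mass-integrated absorption rate,

$$
\int\frac{dm_J}{2\pi}\,\Gamma_{\rm abs}(m_J)=\frac{b_0^2N_sw}{8}.\tag{4}
$$

Rotational symmetry constrains $w$ without any spin-wave approximation. Let $H=H_0-h\hat M_z$ with $[H_0,\hat{\mathbf J}]=0$ and $h>0$, and take eigenstates of definite $\hat J_z$. Because $\hat{\mathbf M}$ is a vector operator, $[H,\hat J^\mp]=\pm h\hat M^\mp$. Define $g=\pm\omega/h$, with the upper sign for a line that lowers $\hat J_z$. The matrix element of the commutator, together with $\hat{\mathbf S}=\hat{\mathbf M}-\hat{\mathbf J}$, gives

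$$
\langle n|\hat S^\mp|0\rangle=(g-1)\langle n|\hat J^\mp|0\rangle .\tag{5}
$$

The double commutator is $[\hat J^+,[H,\hat J^-]]=2h\hat M_z$. Its ground-state expectation value is

$$
\sum_n\omega_n\left(|\langle n|\hat J^-|0\rangle|^2+|\langle n|\hat J^+|0\rangle|^2\right)=2hN_s\mu .\tag{6}
$$

Every term is nonnegative. Keeping one line and using Eq. (5), we find

$$
w\le\mu\,\frac{(g-1)^2}{|g|}.\tag{7}
$$

This bound is attained in a weak field. Suppose that the ground level of $H_0$ is a single multiplet of angular momentum $N_sj>0$. Within it the Landé projection theorem gives $\hat{\mathbf S}=(s/j)\hat{\mathbf J}$. The Kittel line therefore has

$$
g=\frac{\mu}{j},\qquad w=\frac{s^2}{j}=\mu\,\frac{(g-1)^2}{g}.\tag{8}
$$

In a spin-only magnet, $\hat{\mathbf S}=\hat{\mathbf J}$ and $[H,\hat S^-]=2h\hat S^-$. There is then a single line, with $w=s$ at every field. For YIG, $\hat S^-\simeq\sqrt{2N_sS}\,\hat a^\dagger$. Coupling this mode to a passive circuit that conserves excitation number leaves the total weight unchanged, because $\sum_n|\langle n|\hat a^\dagger|0\rangle|^2=1$.

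Now let such a detector scan a band of width $\Delta\omega$ for a time $T$, with any slow tuning schedule. By Eq. (4), its expected count averaged over the band is at most

$$
N_Y=\frac{\pi b_0^2N_sS\,T}{4\Delta\omega}.\tag{9}
$$

It therefore cannot guarantee more than $N_Y$ counts at every mass. We call Eq. (9) the ideal YIG limit. Equation (8) shows that it can be exceeded by reducing $j$ at fixed $s$.

### C. Coupling to the Kittel mode of a compensated ferrimagnet

Equation (8) diverges as $j\to0$, so exchange must be retained to find the attainable weight. We use two antiparallel sublattices [13]. Sublattice $i$ has angular momentum $j_i$, spin $s_i=(g_i-1)j_i$ and moment $\mu_i=g_ij_i$ per formula unit. Thus $s=s_1-s_2$ and $\mu=\mu_1-\mu_2$.

Let $\psi_i$ be the complex tilt of the axis of sublattice $i$, and let $b=b_x+ib_y$ be the Majoron drive. The quadratic energy per formula unit is

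$$
E=\frac\Lambda2|\psi_1-\psi_2|^2+\frac12\sum_ik_i|\psi_i|^2-\mathrm{Re}\left[b^*(s_1\psi_1-s_2\psi_2)\right].\tag{10}
$$

Here $\Lambda$ is the exchange energy, $k_1=\mu_1h+K_1$ and $k_2=-\mu_2h+K_2$, and $h$ now denotes the internal field. The constants $K_i$ describe axially symmetric anisotropy. This includes cubic anisotropy when the bias lies along a cube edge or body diagonal.

The precession equations are $ij_1\dot\psi_1=2\partial E/\partial\psi_1^*$ and $-ij_2\dot\psi_2=2\partial E/\partial\psi_2^*$. For time dependence $e^{-i\omega t}$ they become

$$
\begin{pmatrix}\Lambda+x_1&-\Lambda\\-\Lambda&\Lambda+x_2\end{pmatrix}\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix}=\begin{pmatrix}s_1\\-s_2\end{pmatrix}b,\qquad
\begin{aligned}x_1&=k_1-j_1\omega,\\x_2&=k_2+j_2\omega.\end{aligned}\tag{11}
$$

Let $u$ and $v$ each stand for $s$ or $\mu$. Inverting the matrix gives the response of $u_1\psi_1-u_2\psi_2$ to a field that couples to $v$:

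$$
\chi_{uv}(\omega)=\frac{uv+(u_1v_1x_2+u_2v_2x_1)/\Lambda}{D_0(\omega)},\tag{12}
$$

$$
D_0=x_1+x_2+\frac{x_1x_2}{\Lambda}=k-j\omega-I\omega^2 .\tag{13}
$$

The coefficients are $k=k_1+k_2+k_1k_2/\Lambda$, $j=j_1-j_2-(k_1j_2-k_2j_1)/\Lambda$ and $I=j_1j_2/\Lambda$. The last term in $j$ is a small shift of the compensation point, which we absorb into the choice of composition.

Near a microwave resonance $x_1\simeq-x_2$. The second term in the numerator of Eq. (12) then has relative size $(u_1v_1-u_2v_2)x_2/(\Lambda uv)$. For the parameters of Sec. III B and internal fields up to 0.5 T, this is about 3% or less. We drop it, and to the same accuracy $dk/dh=\mu$.

By the Kubo formula, $\chi_{ss}=w_+/(\omega_+-\omega)+w_-/(\omega_-+\omega)$, where the two poles are magnons of opposite helicity. For a pole in the microwave range, the residue is

$$
w_\pm=\frac{s^2}{2I\omega_\pm\pm j},\qquad \omega_\pm=\frac{\sqrt{j^2+4Ik}\mp j}{2I}.\tag{14}
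$$

The Majoron drive amplitude of Ref. [5] is thus changed by the replacement $N_sS\to N_sw_+$. The enhancement reflects two-mode squeezing of the sublattices in the ground state [17]. It is absent in a spin-only ferrimagnet, where $s$ vanishes together with $j$.

Exact compensation is optimal within this model. Write the matrix in Eq. (11) as $\mathsf K-\omega\mathsf J$, with $\mathsf J=\mathrm{diag}(j_1,-j_2)$. At large $\omega$ its inverse is $-\mathsf J^{-1}/\omega-\mathsf J^{-1}\mathsf K\mathsf J^{-1}/\omega^2+\dots$. Comparing the $\omega^{-2}$ terms of $\chi_{ss}$ gives the exact sum rule

$$
\omega_+w_++\omega_-w_-=\Lambda(g_1-g_2)^2+\sum_ik_i(g_i-1)^2 .\tag{15}
$$

The total weight at any frequency $\omega$ is therefore at most $\Lambda(g_1-g_2)^2/\omega$, up to the small $k_i$ terms. At compensation the two modes are degenerate and $s=j_1(g_1-g_2)$. Equation (14) then gives $w_++w_-=\Lambda(g_1-g_2)^2/\omega$, which saturates the bound. Far from compensation, nearly all of this sum belongs to the terahertz exchange mode. Compensation transfers it to the microwave band.

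## III. Hybrid Magnon–Qubit Dynamics

### A. Effective equation of motion

The crystal is a film of thickness $d$ on a superconducting mirror, magnetized along its normal. It radiates a plane wave [19], which a horn feeds to transmon photon counters. Equations (12) and (13) reduce its dynamics to a single tilt $\psi$ obeying $D_0\psi=sb$.

Gilbert damping replaces $x_i$ by $x_i-i\alpha_ij_i\omega$. This adds $-i\omega\mathcal A$ to $D_0$, with $\mathcal A=\alpha_1j_1+\alpha_2j_2$, and dissipates a power $N_s\mathcal A\omega^2|\psi|^2$. The YIG linewidth $\kappa_m=\alpha_G\omega$ of Ref. [5], with $\alpha_G=1.9\times10^{-4}$, corresponds to $\mathcal A_Y=\alpha_GS/2=2.375\times10^{-4}$.

Radiation gives a term of the same form. With $n$ formula units per unit volume, the transverse magnetization is $n\mu\mu_B\psi$. The tangential electric field vanishes on the mirror, so Faraday's law gives $|E|=\omega d\,n\mu\mu_B|\psi|$ at the free surface of a thin film. The circularly polarized wave carries a power $|E|^2$ per unit area. Equating the total power to $N_s\mathcal R\omega^2|\psi|^2$ yields

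$$
\mathcal R=n\mu^2\mu_B^2\,d .\tag{16}
$$

The leading retardation correction adds $\epsilon_rn\mu^2\mu_B^2d^2/3$ to $I$, where $\epsilon_r\simeq15$ is the permittivity. This is less than 1% of $I$ for the film considered below.

For each helicity and each $\omega>0$, the input–output equations [20] are

$$
\begin{aligned}
D_\pm\hat\psi_\pm&=s\,b_\pm+2\sqrt{\omega/N_s}\left(\sqrt{\mathcal R}\,\hat c_{\rm in}+\sqrt{\mathcal A}\,\hat d_{\rm in}\right),\\
\hat c_{\rm out}&=\hat c_{\rm in}+i\sqrt{N_s\mathcal R\omega}\,\hat\psi_\pm,\\
D_\pm&=k\mp j\omega-I\omega^2-i\omega(\mathcal A+\mathcal R).
\end{aligned}\tag{17}
$$

Here $\hat c$ describes the radiation channel and $\hat d$ the intrinsic loss channel. The circular components of Eq. (1) have $|b_\pm|=b_0/2$.

### B. Hybrid-system characterization

The Eu³⁺ ion supplies spin without angular momentum. Its free-ion ground state has $L=S=3$ and $J=0$. An exchange field mixes in the $J=1$ level but conserves $J_z$ along its own axis. The ion therefore acquires $\langle S_z\rangle=-\langle L_z\rangle\neq0$ while $J_z$ remains zero [21]. Since the spin–orbit gap is about 40 meV, this spin follows the iron adiabatically.

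In Eu₃Fe₅₋ₓGaₓO₁₂ the europium spin, $\sigma$ per formula unit, is antiparallel to the tetrahedral iron. We take sublattice 1 to be the octahedral iron and sublattice 2 to be the tetrahedral iron together with the europium. Then

$$
s=j+\sigma,\qquad \mu=2j+\sigma,\qquad g=2+\sigma/j .\tag{18}
$$

Gallium mainly replaces tetrahedral iron and so tunes $j$ through zero [14]. A $g$ factor above 30 has been measured in a related europium garnet film [15].

We estimate the parameters as follows.

* **Spin.** If 90% of the gallium is tetrahedral, compensation occurs at $x\simeq1.25$, where $j_1\simeq j_2\simeq4.7$. The pure garnet has $\sigma\simeq2.2$ [21, 22], induced mainly by tetrahedral iron [23]. Scaling by the remaining occupancy of 0.625, we adopt $\sigma=1.35$.
* **Inertia.** The exchange resonance of YIG lies at $j/I\simeq34$ meV [24], giving $I\simeq0.074\ \mathrm{meV^{-1}}$. Random dilution does not change $I$ in mean-field theory. We adopt $I=0.08\ \mathrm{meV^{-1}}$.
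* **Geometry.** We take $N_s=10^{21}$ as in Ref. [5], and $n=4.2\times10^{21}\ \mathrm{cm^{-3}}$. Setting $\mathcal R=3\mathcal A_Y$ gives a film about 25 μm thick and 100 cm² in area.
* **Damping.** We know of no millikelvin linewidth measurement for this composition. We treat $\mathcal A$, including inhomogeneous broadening, as a free parameter. The value $\mathcal A_Y$ corresponds to a field linewidth of 0.4 mT at 18 GHz.

For $j=0.05$, Eq. (18) gives $g=29$, and Eq. (14) gives $w_+\simeq33$ at 13.5 GHz. The weight of YIG is 2.5, and it would be only 12.5 if all five iron spins were parallel.

The europium nuclei, of spin 5/2, impose one further condition. They follow a static tilt but not a microwave precession. Their polarization therefore contributes an amount $k_n$ to $k$ that is missing from the static stiffness, and stability requires $k>k_n$. At nuclear spin temperature $T_n$, Curie's law for three nuclei per formula unit gives $k_n\le(35/4)\,\omega_n^2/T_n$, where $\omega_n$ is the rms nuclear resonance frequency.

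Estimating $\omega_n/2\pi\lesssim0.4$ GHz from the hyperfine fields [23], we obtain $k_n\lesssim0.28\ \mu\mathrm{eV}\times(1\ \mathrm K/T_n)$. The microwave scans below require $T_n\gtrsim0.4$ K, or $T_n\gtrsim7$ K at $j=0$. We assume that the nuclei are depolarized by saturating their resonance between counting runs, an effect long known in antiferromagnets [25].

## IV. Quantum Measurement Protocol

### A. Steady-state magnon response

Eliminating $\hat\psi_\pm$ from Eq. (17) gives

$$
\hat c_{\rm out}=r\,\hat c_{\rm in}+t\,\hat d_{\rm in}+\frac{is\sqrt{N_s\mathcal R\omega}}{D_\pm}\,b_\pm,\qquad
r=1+\frac{2i\omega\mathcal R}{D_\pm},\qquad t=\frac{2i\omega\sqrt{\mathcal A\mathcal R}}{D_\pm}.\tag{19}
$$

Direct substitution shows that $|r|^2+|t|^2=1$, and no creation operator appears. With vacuum inputs and no Majoron, the output is exactly vacuum at every frequency. The enhanced ground-state fluctuations thus produce no background, and no cancellation has to be tuned.

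The Majoron displaces the output into a coherent state. Its linewidth is much smaller than that of the magnon, so the photon flux is

$$
\Gamma_\pm(m_J,k)=\frac{b_0^2N_ss^2}{4}\,\frac{\mathcal R\,m_J}{(k\mp jm_J-Im_J^2)^2+(\mathcal A+\mathcal R)^2m_J^2}.\tag{20}
$$

### B. Photon counting

A transmon counter converts an incoming photon irreversibly into a qubit excitation, which is then read out dispersively [26]. We model a bank of such counters as a matched termination that accepts the search band. Its overall efficiency, including collection, is $\eta$.

For a given halo realization the count is Poisson distributed with mean $X$. Let $N$ be the halo average of $X$. Since the second derivative of $e^{-X}$ is at most one for $X\ge0$, the probability of no count satisfies

$$
P_0=\langle e^{-X}\rangle\le e^{-N}+\tfrac12\mathrm{Var}\,X .\tag{21}
$$

The variance is of order $N^2\tau_J/t_{\rm res}$, where $t_{\rm res}$ is the time spent on resonance. We have $t_{\rm res}\ge10^4$ s throughout, so this term is negligible. A run with no counts excludes $N\ge3$ at 95% confidence.

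## V. Sensitivity Projections

### A. Signal and noise

Suppose both input channels have temperature $T_{\rm th}$. Equation (19) shows that the output occupation is then the Bose factor, whatever the crystal. For two helicities and a counter that rejects frequencies below $\omega_{\min}$,

$$
N_{\rm th}\le2T\int_{\omega_{\min}}^\infty\frac{d\omega}{2\pi}\frac1{e^{\omega/T_{\rm th}}-1}\simeq\frac{T\,T_{\rm th}}{\pi}e^{-\omega_{\min}/T_{\rm th}} .\tag{22}
$$

For one year above 9 GHz at 10 mK, this is $2\times10^{-3}$. We first neglect the intrinsic dark counts of the qubits, as in the ideal YIG limit, and restore readout noise at the end of Sec. V C.

### B. Minimum detectable Majoron coupling

At a known mass, Eq. (20) is largest on resonance with $\mathcal R=\mathcal A$:

$$
\Gamma_{\max}=\frac{b_0^2N_ss^2}{16\mathcal A\,m_J}.\tag{23}
$$

Take 13.7 GHz, $T=10^4$ s, $\eta=1$, $s=1.4$ and $\mathcal A=\mathcal A_Y$. Three counts then correspond to $c_e^A/f_J=9.4\times10^{-10}\ \mathrm{GeV^{-1}}$, about 30 times below the fixed-mass projection of Ref. [5].

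This improvement comes entirely from counting, and YIG with the same counter would reach $5.3\times10^{-10}\ \mathrm{GeV^{-1}}$. Equation (23) does not contain $j$. Compensation helps by extending this peak rate over a much wider range of masses.

### C. Mass scan strategy

Let the band be $[\omega_{\min},\omega_{\max}]$, of width $\Delta\omega$, and take $j\ge0$. The positive-helicity resonance occurs at $k(m_J)=jm_J+Im_J^2$. Define

$$
\Delta k=\left[j+I(\omega_{\min}+\omega_{\max})\right]\Delta\omega,\qquad \gamma=(\mathcal A+\mathcal R)\,\omega_{\max},\qquad q=\Delta k/\gamma .
$$

We ramp the bias field so that $k$ moves at constant speed from $k(\omega_{\min})-\gamma$ to $k(\omega_{\max})+\gamma$ in a time $T$. The starting value must exceed $k_n$.

For a mass in the band, let $y_1$ and $y_2$ be the distances from $k(m_J)$ to the two ends of the ramp, and set $\gamma_J=(\mathcal A+\mathcal R)m_J$. Integrating $\Gamma_+$ over the ramp gives

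$$
N(m_J)=\frac{\eta\,b_0^2N_ss^2T}{4(\Delta k+2\gamma)}\,\frac{\mathcal R}{\mathcal A+\mathcal R}\left[\arctan\frac{y_1}{\gamma_J}+\arctan\frac{y_2}{\gamma_J}\right].\tag{24}
$$

We have $\gamma_J\le\gamma$, $y_{1,2}\ge\gamma$ and $y_1+y_2=\Delta k+2\gamma$. By concavity of the arctangent, the bracket is at least $\pi/4+\arctan(q+1)$. Dividing by Eq. (9), we obtain at **every** mass in the band

$$
\boxed{\begin{gathered}
N(m_J)\ge\eta\,\mathcal G\,N_Y,\\[2pt]
\mathcal G=\frac{s^2}{S\left[j+I(\omega_{\min}+\omega_{\max})\right]}\;\frac{\mathcal R}{\mathcal A+\mathcal R}\;\frac{q}{q+2}\left[\frac14+\frac{\arctan(q+1)}{\pi}\right].
\end{gathered}}\tag{25}
$$

The first factor is the ratio of spectral weights at the band center. The remaining factors account for extraction and for the band edges, neither of which is charged to YIG in Eq. (9). The opposite helicity only adds counts. At $j=0$ we have $\Gamma_-=\Gamma_+$, and $\mathcal G$ doubles.

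At equal counter efficiency, the scan is therefore at least $\mathcal G$ times faster than any passive YIG scan. Setting $\eta\mathcal GN_Y=3$ gives

$$
\left(\frac{c_e^A}{f_J}\right)_{\min}=\frac{2.2\times10^{-10}\ \mathrm{GeV^{-1}}}{\sqrt{\eta\,\mathcal G}}\left(\frac{10^{21}}{N_s}\,\frac{\Delta\omega/2\pi}{9\ \mathrm{GHz}}\,\frac{1\ \mathrm{yr}}{T}\right)^{1/2}.\tag{26}
$$

Table I evaluates these expressions for 9–18 GHz, or $m_J=37$–$74\ \mu$eV.

**TABLE I.** One-year reach for $N_s=10^{21}$, $\eta=1$ and $\mathcal R=3\mathcal A_Y$. The Ramsey entry applies the formula of Ref. [5] to this band at unit signal-to-noise ratio. The other entries are 95% exclusions with no background. The last row includes both helicities and is the limiting case of the model.

| Detector | $\mathcal A/\mathcal A_Y$ | $q$ | $\mathcal G$ | $(c_e^A/f_J)_{\min}$ (GeV⁻¹) |
|---|---|---|---|---|
| YIG, Ramsey readout [5] | 1 | – | – | $(1.8\text{–}3.7)\times10^{-8}$ |
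| Ideal YIG limit, Eq. (9) | any | – | 1 | $2.2\times10^{-10}$ |
| Eu garnet, $j=0.05$ | 10 | 9.5 | 1.8 | $1.6\times10^{-10}$ |
| Eu garnet, $j=0.05$ | 1 | 31 | 6.9 | $8.3\times10^{-11}$ |
| Eu garnet, $j=0.02$ | 3 | 10 | 7.8 | $7.9\times10^{-11}$ |
| Eu garnet, $j=0.02$ | 1 | 15 | 12.6 | $6.2\times10^{-11}$ |
| Eu garnet, $j=0$ | 1 | 4.7 | 60 | $2.8\times10^{-11}$ |

For $j=0.05$ the whole octave is covered by a field ramp of less than 30 mT. The gain stays above one up to $\mathcal A\simeq17\mathcal A_Y$, which is a field linewidth of about 7 mT. Nuclear depolarization becomes unnecessary at higher masses. For example, a 35–70 GHz scan at 40 mK with $j=0.05$ satisfies $k>k_n$ in equilibrium, and has $\mathcal G\simeq5$ at $\mathcal A=\mathcal A_Y$.

We compare with existing limits as converted in Ref. [5]. The strongest QUAX limit in this band is $1.7\times10^{-8}\ \mathrm{GeV^{-1}}$ [3]. Red giants give $1.3\times10^{-10}\ \mathrm{GeV^{-1}}$ [27], and white-dwarf cooling gives $8\times10^{-11}\ \mathrm{GeV^{-1}}$. No passive YIG detector of this volume reaches either stellar bound across the band in one year. The film with $j=0.02$ and YIG-like damping passes both. Of its improvement over Ref. [5], a factor of 80–170 in coupling is the known benefit of ideal counting, and a further factor of 3.5 is due to compensation.

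The absolute reach assumes counters well beyond present devices. The loaded linewidths in Table I range from several hundred MHz to 3 GHz. Existing transmon counters have bandwidths of order 1 MHz and nonzero dark count rates [26, 28], and a single such counter would gain nothing from compensation.

The relative advantage does survive with a noisy broadband readout, such as a quantum-limited amplifier. For a fixed noise spectral density, the optimally weighted squared signal-to-noise ratio is proportional to $\int\Gamma_+^2\,dt$. Away from the band edges,

$$
\int\Gamma_+^2\,dt=\frac{\pi T\,b_0^4N_s^2s^4}{32\,m_J\,\Delta k}\,\frac{\mathcal R^2}{(\mathcal A+\mathcal R)^3}\qquad(q\gg1).\tag{27}
$$

This is largest at $\mathcal R=2\mathcal A$, where it scales as $s^4/(\mathcal A\,\Delta k)$. The scan rate relative to optimally coupled YIG with the same readout is then $4.2\,\mathcal A_Y/\mathcal A$ for $j=0.05$ and $7.8\,\mathcal A_Y/\mathcal A$ for $j=0.02$.

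## VI. Conclusions

The net spin of a magnet does not set the limit on its passive scan rate. The Majoron spectral weight is $s^2/(j+2I\omega)$, and spin–orbit coupling allows $j$ to vanish while $s$ remains finite. At compensation the microwave magnons carry the largest weight that the two-sublattice sum rule permits. Equation (25) converts this weight into a guaranteed count at every scanned mass, with no nonclassical state preparation and no added background.

The gain is in bandwidth, and the peak rate remains limited by damping. Fock-state and squeezing protocols [10, 11] widen the response by other means. They could be applied to a compensated crystal as well, and we do not claim an advantage over YIG driven with unlimited resources of that kind.

Equations (7), (15) and (25) hold within the stated models for any parameter values. The entries of Table I also rest on an estimated europium spin, an assumed low-temperature damping, depolarized nuclei and ideal counters. A millikelvin measurement of the magnetization, resonance frequency and linewidth of a nearly compensated europium garnet film would fix $s$, $j$ and $\mathcal A$, and hence the gain. The same analysis applies to axions and other bosons with a derivative coupling to electron spin.
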